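\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\operatorname{Scal}_g}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cns}{\mathfrak{c}_{n,s}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Compactness for the Hardy--Sobolev equation]{A short proof of compactness for the Hardy--Sobolev equation on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$, and let $x_0\in M$, $s\in(0,2)$. Cheikh Ali and Mazumdar proved that the positive solutions of
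\[
\Delta_gu+hu=d_g(x_0,\cdot)^{-s}u^{2^\star(s)-1}
\]
are uniformly bounded above and below when $\Delta_g+h$ is coercive, provided that $h(x_0)<\frac{(n-2)(6-s)}{12(2n-2-s)}\sg(x_0)$ if $n\ge4$, and that the mass at $x_0$ is nonzero if $n=3$. We give a short, self-contained proof that uses no bubbles. All solutions are almost radial near $x_0$, and this reduces the theorem to two differential relations for the spherical average. In dimensions $4$ and $5$ the proof also covers the opposite strict inequality.
\end{abstract}
\maketitle

\section{Introduction and main results}

This note gives a simpler proof of the compactness theorem of Cheikh Ali and Mazumdar \cite{CM} for the critical Hardy--Sobolev equation.

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n\ge3$. A point $x_0\in M$ and a number $s\in(0,2)$ are fixed, and $2^\star(s):=2(n-s)/(n-2)$. By a \emph{solution} we mean a function $u\in C^0(M)\cap C^2(M\setminus\{x_0\})$ such that
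\begin{equation}\label{HS}
\Delta_gu+hu=\frac{u^{2^\star(s)-1}}{d_g(x_0,x)^s},\qquad u>0\qquad\text{in }M\setminus\{x_0\},
\end{equation}
where $\Delta_g=-\operatorname{div}_g\nabla$ and $h\in C^1(M)$. The operator $\Delta_g+h$ is always assumed to be coercive, which means that its first eigenvalue is positive. Let $G$ be its Green's function. When $n=3$,
\begin{equation}\label{mass}
G(x_0,x)=\frac1{4\pi d_g(x_0,x)}+\beta(x)
\end{equation}
with $\beta$ continuous on $M$, and $m_h(x_0):=\beta(x_0)$ is called the \emph{mass}. When $n\ge4$, the relevant threshold for $h(x_0)$ is $\cns\sg(x_0)$, where $\sg$ is the scalar curvature and
\[
\cns:=\frac{(n-2)(6-s)}{12(2n-2-s)}.
\]

Jaber \cite{J} proved that solutions exist below this threshold, and for positive mass when $n=3$. Cheikh Ali \cite{CA} analysed blow-up along a single bubble, and Cheikh Ali and Robert \cite{CAR} constructed blowing-up families at the threshold for $n\ge7$. For the compactness theory of the case $s=0$, see Schoen \cite{S}, Li--Zhu \cite{LZ2}, Druet \cite{D} and Khuri--Marques--Schoen \cite{KMS}. The following is the main result of \cite{CM}. It involves no bound on the energy.

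\begin{theorem}[Cheikh Ali--Mazumdar]\label{main}
Let $h\in C^1(M)$ be such that $\Delta_g+h$ is coercive. Suppose that either
\begin{itemize}
\item $n\ge4$ and $h(x_0)<\cns\sg(x_0)$, or
\item $n=3$ and $m_h(x_0)\ne0$.
\end{itemize}
Then there is a constant $\Lambda$ such that every solution $u$ of \eqref{HS} satisfies
\begin{equation}\label{bound}
\|u\|_{C^0(M)}+\|1/u\|_{C^0(M)}\le\Lambda .
\end{equation}
\end{theorem}

The proof in \cite{CM} extracts a bubble by means of the classification of Chou--Chu \cite{CC}. It then shows that the radius of influence of this bubble does not tend to zero, by determining the harmonic part of a second rescaled limit. The Pohozaev terms are evaluated along the bubble, separately for $n=3$, $n=4$ and $n\ge5$, by appeal to the computations of \cite{CA}.

The proof below needs none of these steps. A soft argument shows that \emph{all} solutions are almost radial at \emph{all} small scales. Let $\phi(t)$ be the average of $r^{(n-2)/2}u$ on the sphere of radius $r=e^t$ about $x_0$, and let $P(t)$ be the Pohozaev integral on that sphere. One algebraic computation, valid in every dimension, gives
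\[
P(t)=\big(\cns\sg(x_0)-h(x_0)+o(1)\big)\int_{-\infty}^te^{2\tau}\phi(\tau)^2\,d\tau+O\big(e^{2t}\phi(t)^2\big).
\]
The \emph{lower} bound in \eqref{bound} is proved first, by observing that the Green's function violates this formula. The formula also shows that a negative power of $\phi$ satisfies a linear inequality $y''\ge\kappa^2y$, and the upper bound then follows from the maximum principle on an interval. We quote only linear elliptic theory and the expansion of the metric in normal coordinates. The one Euclidean symmetry result that we need is proved in Section~\ref{prelim}.

Several ingredients are borrowed. Lemma~\ref{scale} is \cite[Lemma 4.1]{CM}, and we repeat its standard rescaling proof. Studying asymptotic symmetry and the Pohozaev integral on a cylinder comes from the theory of isolated singularities \cite{CGS,KMPS,M}; see \cite{HLW,CR} for $s>0$ and \cite{HJWXZ} for recent work. Correcting $P$ so that its derivative is a multiple of $\phi^2$ is a device from the uniqueness theory of radial solutions \cite{Y,SW}. Detecting the mass through the Pohozaev integral of $G$ is classical \cite{S,LZ2}. What is new here is their combination into estimates that hold uniformly for all solutions and replace the bubble analysis.

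A few more lines give a case that is not covered in \cite{CM}.

\begin{theorem}\label{extra}
Let $n\in\{4,5\}$ and let $h\in C^1(M)$ be such that $\Delta_g+h$ is coercive. Then the conclusion of Theorem~\ref{main} holds whenever $h(x_0)\ne\cns\sg(x_0)$.
\end{theorem}

Section~\ref{prelim} fixes the notation and contains the symmetry lemma. In Section~\ref{proofs} both theorems are deduced from Proposition~\ref{key}, which is proved in Section~\ref{control}.

\section{Preliminaries and notations}\label{prelim}

We write $r:=d_g(x_0,\cdot)$ and
\[
p:=2^\star(s),\qquad a:=\frac{n-2}2,\qquad q:=\frac{p-2}2=\frac{2-s}{n-2}>0 .
\]
Thus $r^{2-s}u^{p-2}=(r^au)^{2q}$. The Euclidean metric is $\xi$, and all Laplacians have the sign convention of $\Delta_g$. The letters $c$, $C$ denote positive constants that do not depend on the solution. We use the Harnack inequality and the interior $L^m$ and Schauder estimates as in \cite{GT}.

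\subsection*{Cylindrical coordinates}
Let $\Sp$ be the unit sphere of $T_{x_0}M\simeq\R^n$, with its round metric $g_\Sp$ and connection $\nabla_\theta$, and let $\av{\cdot}$ denote the mean value over $\Sp$. In geodesic polar coordinates $(r,\theta)$ we have $g=dr^2+r^2g_r$. With $J:=dv_{g_r}/dv_{g_\Sp}$ and $\Ric$ the Ricci tensor at $x_0$, the usual expansions read
\begin{equation}\label{metric}
\|g_r-g_\Sp\|_{C^1(\Sp)}=O(r^2),\qquad r\partial_r\log J=-\tfrac13\Ric(\theta,\theta)r^2+O(r^3).
\end{equation}
For a solution $u$, and $e^t$ smaller than the injectivity radius, set
\begin{gather*}
v(t,\theta):=e^{at}u\big(\exp_{x_0}(e^t\theta)\big),\qquad \phi(t):=\av{v(t,\cdot)},\qquad I(t):=\int_{-\infty}^te^{2\tau}\phi(\tau)^2d\tau,\\
P(t):=\av{\frac12v_t^2-\frac12|\nabla_\theta v|^2-\frac{a^2}2v^2+\frac1pv^p}.
\end{gather*}
In estimates involving these functions, \emph{the symbols $o(\cdot)$ and $O(\cdot)$ refer to $t\to-\infty$ and are uniform in $\theta$ and in the solution $u$}.

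\subsection*{The Green's function}
The function $G$ is symmetric and continuous off the diagonal, it has the form \eqref{mass} when $n=3$, and
\begin{equation}\label{G}
c\,d_g(x,y)^{2-n}\le G(x,y)\le C\,d_g(x,y)^{2-n};
\end{equation}
see \cite[Appendix A]{DHR}. A solution is bounded, so cutting off test functions near $x_0$ shows that it satisfies \eqref{HS} in the sense of distributions on all of $M$. Hence
\begin{equation}\label{rep}
u(x)=\int_MG(x,\cdot)\,r^{-s}u^{p-1}\,dv_g\qquad\text{for all }x\in M.
\end{equation}
If $n=3$, then \eqref{metric} gives $\Delta_g(1/r)=O(1/r)$ near $x_0$, and so $\Delta_g\beta=O(1/r)$. The interior gradient estimate for $\beta-\beta(x_0)$ on the ball of centre $x$ and radius $r(x)/2$ yields
\begin{equation}\label{beta}
r|\nabla\beta|\to0\qquad\text{as }x\to x_0 .
\end{equation}

\subsection*{A symmetry lemma}
The next lemma is known; see \cite{GS,CGS} for $\sigma=0$ and \cite{CC,HLW} for $\sigma=s$. For completeness we prove it, using moving spheres \cite{LZ1,JLX} and the maximum principle for sets of small measure \cite{BN}.

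\begin{lemma}\label{sym}
Let $\lambda\ge0$ and $\sigma\in\{0,s\}$. Every positive $w\in C^2(\R^n\setminus\{0\})$ with $\Delta_\xi w=\lambda|X|^{-\sigma}w^{p-1}$ is radial.
\end{lemma}

\begin{proof}
Fix $Z\in\R^n$ and $0<\rho_1<|Z|$. For $\rho\in(0,\rho_1]$ and $X\in B(Z,\rho)$, put
\[
k:=\frac{\rho}{|X-Z|}>1,\qquad X^\rho:=Z+k^2(X-Z),\qquad w_\rho(X):=k^{n-2}w(X^\rho).
\]
The Kelvin transform $w_\rho$ is defined on $D_\rho:=B(Z,\rho)\setminus\{Z,Z'\}$, where $Z'$ is the point with $(Z')^\rho=0$, and it extends continuously by $w$ to $\partial B(Z,\rho)$. Since $|X^\rho|^2=k^2|X|^2-(k^2-1)(|Z|^2-\rho^2)\le k^2|X|^2$, we have
\begin{equation}\label{kelvin}
\Delta_\xi w_\rho=\lambda k^{2s}|X^\rho|^{-\sigma}w_\rho^{p-1}\ge\lambda k^s|X|^{-\sigma}w_\rho^{p-1}\qquad\text{in }D_\rho .
\end{equation}
We claim that $A_\rho:=\{X\in D_\rho:w(X)>w_\rho(X)\}$ is empty.

Let $\psi:=(w-w_\rho)_+$. The functions $w$ and $|X|^{-\sigma}$ are bounded on $B(Z,\rho_1)$, so \eqref{kelvin} gives $\Delta_\xi(w-w_\rho)\le L\lambda\psi$ in $A_\rho$, with $L$ independent of $\rho$. For $\eps>0$, the function
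\[
\psi_\eps:=\big(w-w_\rho-\eps|X-Z|^{2-n}-\eps|X-Z'|^{2-n}\big)_+\le\psi
\]
has compact support in $D_\rho$, and
$\int|\nabla\psi_\eps|^2=\int\psi_\eps\,\Delta_\xi(w-w_\rho)\le L\lambda\int\psi^2$.
Apply Sobolev's inequality, let $\eps\to0$ and use H\"older's inequality to get
\[
\|\psi\|_{2n/(n-2)}^2\le CL\lambda\,|A_\rho|^{2/n}\,\|\psi\|_{2n/(n-2)}^2 .
\]
This proves the claim if $\lambda=0$. If $\lambda>0$, it shows that $A_\rho$ is empty as soon as $|A_\rho|$ is smaller than a constant independent of $\rho$. In particular the set of $\rho\in(0,\rho_1]$ with $A_\rho=\emptyset$ contains all small $\rho$. This set is closed by continuity. It is also open. Indeed, if $w_\rho\ge w$, then $\Delta_\xi(w_\rho-w)>0$ by \eqref{kelvin}, so $w_\rho>w$ in $D_\rho$, and $|A_{\rho'}|\to0$ as $\rho'\to\rho$ by dominated convergence. The claim follows.

Now let $X\ne Y$ with $|X|=|Y|$, and let $e:=(X-Y)/|X-Y|$, so that $X\cdot e>0$. Take $Z=Re$ and $\rho=\rho_1=R-1/R$, and let $R\to\infty$. Then $X\in D_\rho$ for large $R$, and $k^2=1+2X\cdot e/R+O(R^{-2})$. Thus $X^\rho\to X-2(X\cdot e)e=Y$, and the claim gives $w(X)\le w(Y)$. Exchanging $X$ and $Y$ ends the proof.
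\end{proof}

\section{Proof of main results}\label{proofs}

Set $\gamma:=\cns\sg(x_0)-h(x_0)$. The following proposition, proved in Section~\ref{control}, needs no assumption on $\gamma$ or on the mass.

\begin{prop}\label{key}
Every solution of \eqref{HS} satisfies $r^au\le C$ in $M$, and
\begin{gather}
v=(1+o(1))\phi,\qquad|\phi'|\le(a+o(1))\phi,\qquad P=O(\phi^2),\label{k1}\\
pP=(q+1)\phi'^2-\phi\phi''-qa^2\phi^2+o(\phi^2),\label{k2}\\
P=(\gamma+o(1))\,I+O(e^{2t}\phi^2).\label{k3}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Below, $T<0$ is a sufficiently negative number that does not depend on $u$.

\smallskip\noindent\emph{Step 1: bounds on $P$.} We claim that, for $t\le T$,
\begin{align}
&|P|\le Ce^{2t}\phi^2&&\text{if }n=3,\label{P3}\\
&P\ge-Ce^{2t}\phi^2\quad\text{and}\quad I\le C\phi^2&&\text{if }n\ge4.\label{P4}
\end{align}
If $n=3$, then $a=\frac12$, and \eqref{k1} gives $\phi(\tau)\le e^{\frac34(t-\tau)}\phi(t)$ for $\tau\le t\le T$. Hence $I\le2e^{2t}\phi^2$, and \eqref{P3} follows from \eqref{k3}. If $n\ge4$, then $\gamma>0$, and \eqref{P4} follows from \eqref{k3} and $P=O(\phi^2)$.

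\smallskip\noindent\emph{Step 2: the lower bound.} Suppose that there are solutions $u_\alpha$ with $\min_Mu_\alpha\to0$. Put
\[
f_\alpha:=r^{-s}u_\alpha^{p-1},\qquad m_\alpha:=\int_Mf_\alpha\,dv_g,\qquad w_\alpha:=u_\alpha/m_\alpha .
\]
By \eqref{G} and \eqref{rep}, $u_\alpha\ge c\,m_\alpha$ and $\int_Mw_\alpha\,dv_g\le C$. In particular $m_\alpha\to0$. The function $w_\alpha$ solves a linear equation with potential $h-r^{-s}u_\alpha^{p-2}$, which is bounded by $Cr^{-2}$. By Harnack's inequality, $(w_\alpha)$ is locally bounded in $M\setminus\{x_0\}$. Therefore $f_\alpha/m_\alpha=m_\alpha^{2q}r^{-s}w_\alpha^{p-1}$ tends to $0$ locally uniformly there, and these probability densities concentrate at $x_0$. By \eqref{rep}, $w_\alpha\to G(x_0,\cdot)$ pointwise in $M\setminus\{x_0\}$, and elliptic estimates make the convergence $C^1_\loc$. Consequently
\[
v_\alpha/m_\alpha\to V:=e^{at}G\big(x_0,\exp_{x_0}(e^t\theta)\big)\quad\text{in }C^1_\loc,
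\]
and $ce^{-at}\le V\le Ce^{-at}$ by \eqref{G}.

If $n\ge4$, divide the inequality $I_\alpha(T)\le C\phi_\alpha(T)^2$ by $m_\alpha^2$. Fatou's lemma gives $\int_{-\infty}^Te^{(2-2a)\tau}d\tau<\infty$, which is false since $a\ge1$.

If $n=3$, divide \eqref{P3} by $m_\alpha^2$ and pass to the limit. The term in $v^p$ disappears because $m_\alpha\to0$, and we obtain
\begin{equation}\label{PG}
\Big|\av{(V_t-\tfrac12V)(V_t+\tfrac12V)-|\nabla_\theta V|^2}\Big|\le Ce^t\qquad\text{for }t\le T.
\end{equation}
Here $V=\frac1{4\pi}e^{-t/2}+e^{t/2}\beta$. By \eqref{beta}, as $t\to-\infty$,
\[
V_t-\tfrac12V=e^{-t/2}\big(-\tfrac1{4\pi}+o(1)\big),\qquad V_t+\tfrac12V=e^{t/2}\big(m_h(x_0)+o(1)\big),
\]
and $\nabla_\theta V=o(1)$. So \eqref{PG} forces $m_h(x_0)=0$, contrary to the assumption.

Thus $u\ge c$ in $M$ for every solution $u$.

\smallskip\noindent\emph{Step 3: the upper bound.} Let $y:=\phi^{-q}$. By \eqref{k2} and Step 1,
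\[
\frac{y''}y=q\,\frac{(q+1)\phi'^2-\phi\phi''}{\phi^2}=q^2a^2+\frac{pqP}{\phi^2}+o(1)\ge q^2a^2+o(1).
\]
Choose $b\in(0,a)$ so close to $a$ that $\nu:=s+(a-b)(p-1)<2$. After decreasing $T$, we have $y''\ge q^2b^2y$ on $(-\infty,T]$. Moreover $y\ge c_0>0$ because $r^au\le C$, and $y(T)\le C_0$ by Step 2, with $c_0$ and $C_0$ independent of $u$. For $t<\tau<T$, the maximum principle on $[t,T]$ gives
\[
c_0\le y(\tau)\le y(t)\,e^{-qb(\tau-t)}+C_0\,e^{-qb(T-\tau)} .
\]
Fix $\tau$, independently of $u$, so that the last term is at most $c_0/2$. Then $y(t)\ge ce^{-qbt}$, that is, $\phi(t)\le Ce^{bt}$, for all $t<\tau$. Together with \eqref{k1} and $r^au\le C$, this shows that $u\le Cr^{b-a}$ in $M$. Finally, by \eqref{G} and \eqref{rep},
\[
u(x)\le C\int_Md_g(x,\cdot)^{2-n}r^{-\nu}dv_g\le C\int_M\big(d_g(x,\cdot)^{2-n-\nu}+r^{2-n-\nu}\big)dv_g\le C,
\]
because $\nu<2$. This proves \eqref{bound}.
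\end{proof}

\begin{proof}[Proof of Theorem~\ref{extra}]
The bound $I\le C\phi^2$ in \eqref{P4} only requires $\gamma\ne0$. So Step 2 applies, and $\phi\ge ce^{at}$. Since $a\le\frac32$, \eqref{k1} gives $\phi(\tau)\le e^{\frac74(t-\tau)}\phi(t)$ for $\tau\le t\le T$. As $\phi\le C$,
\[
I(t)\le C\int_{-\infty}^te^{2\tau}\phi(\tau)\,d\tau\le Ce^{2t}\phi(t)\le Ce^{(2-a)t}\phi(t)^2 .
\]
By \eqref{k3}, $P=o(\phi^2)$, and Step 3 applies as well.
\end{proof}

\section{Controlling the solutions near the singular point}\label{control}

It remains to prove Proposition~\ref{key}. We start with two rescaling arguments, both of which end with Lemma~\ref{sym}.

\begin{lemma}\label{scale}
Every solution of \eqref{HS} satisfies $r^au\le C$ in $M$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_\alpha$ and points $x_\alpha$ such that, with $r_\alpha:=r(x_\alpha)$,
\[
N_\alpha:=\max_Mr^au_\alpha=r_\alpha^au_\alpha(x_\alpha)\to\infty .
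\]
Put $\ell_\alpha:=r_\alpha N_\alpha^{-q}$ and $w_\alpha(X):=u_\alpha(\exp_{x_\alpha}(\ell_\alpha X))/u_\alpha(x_\alpha)$. Then
\[
\Delta_{g_\alpha}w_\alpha+\ell_\alpha^2h\,w_\alpha=(r_\alpha/r)^sw_\alpha^{p-1},\qquad w_\alpha\le(r_\alpha/r)^a,\qquad w_\alpha(0)=1,
\]
where $h$ and $r$ are evaluated at $\exp_{x_\alpha}(\ell_\alpha X)$, and the rescaled metrics $g_\alpha$ converge smoothly to $\xi$. Since $\ell_\alpha/r_\alpha\to0$, we have $r_\alpha/r\to1$ locally uniformly. By elliptic estimates and the strong maximum principle, a subsequence converges in $C^1_\loc(\R^n)$ to a positive $C^2$ solution of $\Delta_\xi w=w^{p-1}$. By Lemma~\ref{sym} with $\sigma=0$, this solution is radial about every point. It is therefore constant, which the equation excludes.
\end{proof}

\begin{lemma}\label{radial}
The solutions of \eqref{HS} satisfy
\[
|v-\phi|+|v_t-\phi'|+|\nabla_\theta v|+|\nabla_\theta^2v|=o(\phi),\qquad|\phi'|\le(a+o(1))\phi .
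\]
\end{lemma}

\begin{proof}
Take any solutions $u_\alpha$ and any $t_\alpha\to-\infty$. It suffices to show that, along a subsequence, $v_\alpha(t_\alpha+\tau,\theta)/\phi_\alpha(t_\alpha)$ converges in $C^2_\loc(\R\times\Sp)$ to a function $\psi(\tau)$ with $|\psi'(0)|\le a$. Put $r_\alpha:=e^{t_\alpha}$ and
\[
w_\alpha(X):=\frac{r_\alpha^a}{\phi_\alpha(t_\alpha)}\,u_\alpha\big(\exp_{x_0}(r_\alpha X)\big).
\]
Then $w_\alpha$ has mean value $1$ on $\Sp$, and
\[
\Delta_{g_\alpha}w_\alpha+r_\alpha^2h\big(\exp_{x_0}(r_\alpha X)\big)w_\alpha=\lambda_\alpha|X|^{-s}w_\alpha^{p-1},\qquad\lambda_\alpha:=\phi_\alpha(t_\alpha)^{2q},
\]
where again $g_\alpha\to\xi$. Lemma~\ref{scale} gives $\lambda_\alpha\le C$ and $\lambda_\alpha|X|^{-s}w_\alpha^{p-2}\le C|X|^{-2}$. By Harnack's inequality, $w_\alpha$ and $1/w_\alpha$ are locally bounded in $\R^n\setminus\{0\}$. By elliptic estimates, a subsequence converges in $C^2_\loc(\R^n\setminus\{0\})$ to a positive solution of $\Delta_\xi w=\lambda|X|^{-s}w^{p-1}$, for some $\lambda\ge0$.

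By Lemma~\ref{sym} we can write $w=F(|X|^{2-n})$, with $F(1)=1$. The function $F$ is positive on $(0,\infty)$, and it is concave because $\Delta_\xi w\ge0$. Hence $0\le F'(1)\le1$. The required limit is $\psi(\tau)=e^{a\tau}F(e^{-2a\tau})$, and $\psi'(0)=a-2aF'(1)\in[-a,a]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
The bound $r^au\le C$ is Lemma~\ref{scale}, and it implies $\phi\le C$. Lemma~\ref{radial} then gives \eqref{k1} and
\begin{equation}\label{Pphi}
P=\frac12\phi'^2-\frac{a^2}2\phi^2+\frac1p\phi^p+o(\phi^2).
\end{equation}
In polar coordinates, $\Delta_g=-\partial_r^2-\big(\frac{n-1}r+\partial_r\log J\big)\partial_r+r^{-2}\Delta_{g_r}$. So equation \eqref{HS}, multiplied by $r^{2+a}$, becomes
\begin{equation}\label{cyl}
v_{tt}-\Delta_{g_\Sp}v-a^2v+v^{p-1}=E,
\end{equation}
where, by \eqref{metric} and Lemma~\ref{radial},
\begin{align*}
E&:=r^2hv-(r\partial_r\log J)(v_t-av)+(\Delta_{g_r}-\Delta_{g_\Sp})v\\
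&\phantom{:}=e^{2t}\Big[h(x_0)\phi+\tfrac13\Ric(\theta,\theta)(\phi'-a\phi)+o(\phi)\Big].
\end{align*}
Averaging \eqref{cyl} over $\Sp$ gives $\phi''=a^2\phi-\phi^{p-1}+o(\phi)$. Eliminating $\phi^p$ between this relation and \eqref{Pphi}, and using $p=2q+2$, we obtain \eqref{k2}.

To prove \eqref{k3}, differentiate $P$ and integrate by parts on $\Sp$. By \eqref{cyl}, this gives the Pohozaev identity $P'=\av{v_tE}$. Set $K:=\frac13\av{\Ric(\theta,\theta)}=\sg(x_0)/(3n)$. Since $v_t=\phi'+o(\phi)$,
\begin{equation}\label{dP}
P'=e^{2t}\Big[K\phi'^2+\big(h(x_0)-aK\big)\phi\phi'+o(\phi^2)\Big].
\end{equation}
We remove the terms in $\phi'^2$ and $\phi\phi'$ by subtracting exact derivatives. Let $R:=\frac p2P+\phi\phi'-\phi^2$. Using \eqref{k2} and $P'=o(\phi^2)$, we find
\begin{align*}
(e^{2t}R)'&=e^{2t}\big[pP+\phi\phi''+\phi'^2-2\phi^2+o(\phi^2)\big]\\
&=e^{2t}\big[(q+2)\phi'^2-(2+qa^2)\phi^2+o(\phi^2)\big],
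\end{align*}
while $(\frac12e^{2t}\phi^2)'=e^{2t}(\phi\phi'+\phi^2)$. By \eqref{dP}, the function
\[
Q:=P-\frac K{q+2}\,e^{2t}R-\frac{h(x_0)-aK}2\,e^{2t}\phi^2=P+O(e^{2t}\phi^2)
\]
therefore satisfies
\[
Q'=e^{2t}\phi^2\left[K\Big(a+\frac{2+qa^2}{q+2}\Big)-h(x_0)+o(1)\right].
\]
Now
\[
a+\frac{2+qa^2}{q+2}=\frac{(a+1)(2+aq)}{q+2}=\frac n2\cdot\frac{6-s}2\cdot\frac{n-2}{2n-2-s}=3n\,\cns ,
\]
so that $Q'=(\gamma+o(1))e^{2t}\phi^2$. For each fixed solution, $Q(t)\to0$ as $t\to-\infty$, because $Q=O(\phi^2)$ and $\phi\le e^{at}\max_Mu$. Integrating from $-\infty$ to $t$ gives \eqref{k3}.
\end{proof}

\end{document}
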